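\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Oh}{\widehat{\mathcal O}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fD}{\mathfrak D}
\newcommand{\ff}{\mathfrak f}
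\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\PP}{\mathfrak P}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\ST}{ST}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\NN}{Nm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{An effective Sato--Tate theorem with exponent\\ independent of the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the known effective forms of the Sato--Tate conjecture for abelian varieties, the power saving tends to zero as the Sato--Tate group grows. Assuming the Riemann hypothesis for Hecke $L$-functions, we obtain the error term $O(x^{7/8+\eps})$ for a class of CM abelian varieties whose Sato--Tate groups have arbitrarily large rank. Over a CM field with generic Galois group, the class contains every abelian variety whose Sato--Tate group is a torus. Under the generalized Riemann hypothesis for twisted motivic $L$-functions, we also treat products with other abelian varieties. We apply the result to the least prime whose normalized Frobenius trace lies in an interval. Finally, we show that a Lang--Trotter conjecture with any power saving rules out a square-root error term for this class, and that with square-root cancellation it rules out replacing $7/8$ by a constant below $3/4$.
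\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A$ be an abelian variety of dimension $g$ over a number field $k$, and let $N$ be the norm of its conductor. For a prime $\p\nmid N$ of $k$, let $a_\p$ be the trace of Frobenius and put $\overline a_\p:=a_\p/\sqrt{\NN(\p)}$. Let $\mu$ be the distribution of the trace on the Sato--Tate group $\ST(A)\subseteq \mathrm{USp}(2g)$. For an interval $I\subseteq[-2g,2g]$, the Sato--Tate conjecture asserts that
$$
\pi_I(x):=\#\{\p\nmid N:\ \NN(\p)\le x,\ \overline a_\p\in I\}=(\mu(I)+o(1))\Li(x)\,.
$$

Suppose that $\ST(A)$ is connected, of rank $r$ and with $\varphi$ positive roots, so that its dimension is $d=r+2\varphi$. Extending a theorem of Murty \cite{Mur85} on elliptic curves, Bucur, Fit\'e and Kedlaya \cite[Thm.~1.1]{BFK} bounded the error by $x^{1-\varepsilon}$, up to logarithms, with
$$
\varepsilon=\frac1{2(r+\varphi)}\,.
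$$
They assumed the Mumford--Tate conjecture and the generalized Riemann hypothesis for the irreducible characters of $\ST(A)$. El Kaouni \cite{ElK26} extended this to motives and to more general sets, and Amri \cite{Amr26} raised the saving to $\varepsilon=1/(d+1)$. These savings tend to zero with the rank. We obtain a saving that does not, for the following class of varieties.

Let $E\subseteq k$ be a CM field of degree $2q\ge4$, with maximal totally real subfield $F$. We say that $A$ is of \emph{spin type} if $\ST(A)$ is a torus and the infinity types of the Hecke characters of $A$ are the $2^q$ CM types of $E$, each occurring equally often (see Definition~\ref{def:spin}). The torus then has dimension $q$. Every such $E$ gives rise to varieties of spin type (see Example~\ref{ex:ray}).

Call $E$ a \emph{Weyl field} if the Galois group of its normal closure is the full wreath product $C_2\wr G$, where $G\subseteq S_q$ is the corresponding group for $F$. Under a weak form of Malle's conjecture, these fields have density one among the CM fields of degree $2q$ \cite{BMT}. When $E$ is a Weyl field, the varieties of spin type are geometrically isogenous to powers of a simple variety of dimension $2^{q-1}$.

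\begin{theorem}\label{thm:intro1}
Let $A$ be an abelian variety of spin type over $k$. Assume the Riemann hypothesis for the Hecke $L$-functions of $k$ and of $F$. Then for all $\eps>0$, all intervals $I\subseteq[-2g,2g]$ and all $x\ge2$,
$$
\pi_I(x)=\mu(I)\Li(x)+O\big(x^{7/8+\eps}\log(2N)\big)\,,
$$
with an implied constant depending only on $k$, $g$ and $\eps$. If the maximal CM subfield of $k$ is a Weyl field of degree at least $4$, this applies to every abelian variety over $k$ whose Sato--Tate group is a torus.
\end{theorem}

The saving $1/8$ exceeds the saving $1/(2q)$ of \cite{BFK} for $q\ge5$, and the saving $1/(q+1)$ of \cite{Amr26} for $q\ge8$. The estimates for the characters of $\ST(A)$, on which those results rest, cannot by themselves save more than $1/q$ (see Remark~\ref{rem:barrier}).

Theorem~\ref{thm:intro1} is the case $B=0$ of the next statement, which also covers varieties without complex multiplication (see Theorem~\ref{thm:main}).

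\begin{theorem}\label{thm:intro2}
Let $A$ be isogenous over $k$ to $A_0\times B$, where $A_0$ is of spin type and $\ST(B)$ is connected of dimension $b$. Suppose that $\ST(A)=\ST(A_0)\times\ST(B)$, which is automatic when $\ST(B)$ is semisimple. Assume the Mumford--Tate conjecture for $A$ and Conjecture~\ref{conj:GRH}. Then, uniformly in $I$ and $x\geq 2$,
$$
\pi_I(x)=\mu(I)\Li(x)+O\big(x^{1-\frac1{4b+8}+\eps}\log(2N)\big)\,.
$$
\end{theorem}

The proof occupies \S\ref{sec:effective}. The Frobenius trace of a variety of spin type is essentially $\NN_{F/\Q}(\alpha+\overline\alpha)$, where $\alpha$ generates a prime of $E$. Modulo units there are about $x$ integers $\alpha$ of norm up to $x$, but only about $x^{1/2}$ values of $\alpha+\overline\alpha$. By a Farey dissection, a bounded function of $\alpha+\overline\alpha$ splits into about $x^{1/4}$ orthogonal pieces, each of which is a combination of about $x^{1/2}$ Hecke characters of $E$. The sum of the absolute values of all the coefficients is then at most about $x^{1/8}\cdot x^{1/4}$, whatever the degree of $E$. The Riemann hypothesis contributes a further factor $x^{1/2}$. This expansion holds only at integral points, and most of the characters in it do not factor through $\ST(A)$.

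In \S\ref{sec:applications} we deduce a bound for the least prime with normalized trace in $I$ (see Corollary~\ref{cor:linnik}). We then ask how small the error term can be. For elliptic curves without CM, Akiyama and Tanigawa \cite{AT99} conjectured the bound $O(x^{1/2+\eps})$, uniformly in $I$. The extension of their conjecture to abelian varieties turns out to be incompatible with a quantitative conjecture of Lang--Trotter type (see Theorem~\ref{thm:lower}).

\begin{theorem}\label{thm:intro3}
Let $q\ge5$ and let $A$ be the variety of spin type in Example~\ref{ex:ray}. Assume the Riemann hypothesis for the Hecke $L$-functions of $F$, and the Lang--Trotter asymptotic with average error $O(x^\kappa)$ for some $1/4\le\kappa<1/2$ (Hypothesis~\ref{hyp:LT}). If $\pi_I(x)=\mu(I)\Li(x)+O(x^\theta)$ uniformly in $I$, then
$$
\theta\ge\frac12+\Big(\frac12-\kappa\Big)\frac{q-4}{q+4}\,.
$$
\end{theorem}

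If every $\kappa>1/4$ is admissible, the best exponent valid for all $q$ therefore lies between $3/4$ and $7/8$. We have not been able to close this gap. Our method gives no improvement for abelian varieties without a factor of spin type, and it needs the Riemann hypothesis for more $L$-functions than \cite{BFK} does.

Several ideas used here have earlier sources. Fouvry and Iwaniec \cite{FI97} showed, by bilinear forms, that Gaussian primes can be counted with an arbitrary weight on one coordinate, and Merikoski \cite{Mer23} expressed such counts through zeros of Hecke $L$-functions. Our weight also involves a rapidly oscillating function of the norm, which the direct expansion in characters absorbs at no cost. Lemma~\ref{lem:expsum} is modeled on the bound of Baker and Harman \cite{BH91} for exponential sums with the M\"obius function. The use of the Cauchy--Schwarz inequality with Weyl's law in the final smoothing is as in \cite{Amr26}, which builds on \cite{CGT11}. The proof of Theorem~\ref{thm:intro3} rests on a variant of Landau's classical $\Omega$-theorem for the number of ideals of bounded norm.

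\subsection*{Notation and terminology}
We write $e(y):=e^{2\pi iy}$. The number $\eps>0$ is fixed and small. Implied constants may depend on $k$, on $\eps$, on the subgroup $\ST(A)$ of $\mathrm{USp}(2g)$, and on fixed test functions and orders of differentiation. They do not depend on $N$ or $I$, except that $A$ is fixed in \S\ref{sec:lower}. The constants in exponents $O(\eps)$ do not depend on $\eps$. Hecke characters are unitary unless called algebraic, and they need not have finite order. Sums over primes of $k$ omit those dividing $N$.

\section{Conjectural framework}\label{sec:framework}

Fix a CM field $E\subseteq k$ of degree $2q\geq 4$ with maximal totally real subfield $F$. A CM type $\sigma_1,\dots,\sigma_q$ identifies $E_\infty:=E\otimes\R$ with $\C^q$ and $F_\infty$ with $\R^q$. We write $\alpha_i:=\sigma_i(\alpha)$ and $\tr\alpha:=\alpha+\overline\alpha$.

\subsection{Sato--Tate groups of spin type}

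Suppose that $\ST(A)$ is a torus, and in particular connected. The $\ell$-adic representations of $A$ are then abelian, so $A$ has complex multiplication over $k$ by Faltings's theorem. The theory of complex multiplication \cite[\S7]{ST68} provides Hecke characters $\lambda_1,\dots,\lambda_{2g}$ of $k$, with conductors dividing that of $A$, such that $\overline a_\p=\sum_j\lambda_j(\p)$. The characters $\lambda_j\NN^{1/2}$ are algebraic and are permuted by $\Aut(\C)$. The group $\Xi$ generated by the $\lambda_j$ is the character group of $\ST(A)$.

We say that a Hecke character $\lambda$ of $k$ has \emph{type} $\boldsymbol m\in\Z^q$ if
$$
\lambda((\beta))=\prod_{i=1}^q(\alpha_i/|\alpha_i|)^{m_i}\,,\qquad\text{where }\alpha=\NN_{k/E}(\beta)\,,
$$
for all $\beta\equiv1$ modulo some fixed ideal. The vectors in $\{\pm1\}^q$ correspond to the CM types of $E$.

\begin{definition}\label{def:spin}
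The variety $A$ is of \emph{spin type} if $\ST(A)$ is a torus and the types of $\lambda_1,\dots,\lambda_{2g}$ are the elements of $\{\pm1\}^q$, each repeated $\nu:=2g/2^q$ times.
\end{definition}

If $E$ is the maximal CM subfield of $k$, then it contains the reflex fields of the factors of $A$, so every $\lambda_j$ has a type in $\{\pm1\}^q$. If moreover $E$ is a Weyl field, then $\Aut(\C)$ permutes its CM types transitively, and $A$ is of spin type. This proves the last sentence of Theorem~\ref{thm:intro1}.

\begin{example}\label{ex:ray}
Let $m:=12|\disc(E)|$ and let $k$ be the ray class field of $E$ modulo $m$. For an ideal $\fa$ of $k$ prime to $m$, we have $\NN_{k/E}(\fa)=(\alpha)$ with $\alpha\equiv1\pmod m$. If $u\equiv1\pmod m$ is a unit of $E$, then $u/\overline u$ is a root of unity congruent to $1$ modulo $4$. Hence $u\in F$, and $\NN_{F/\Q}(u)=1$.

For each CM type $S$ of $E$, the map $\fa\mapsto\prod_{\sigma\in S}\sigma(\alpha)$ is therefore a well-defined algebraic Hecke character with values in the reflex field of $S$. Casselman's theorem \cite[Thm.~2.5.2]{CCO14} states that an algebraic Hecke character with values in a CM field, whose algebraic part is the reflex norm of a CM type of that field, comes from an abelian variety over $k$. Let $A$ be the product of these varieties, one for each Galois orbit of CM types $S$. The group $\Xi$ is torsion-free, so $A$ is of spin type with $\nu=1$, and
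$$
a_\p=\NN_{F/\Q}(\alpha+\overline\alpha)\qquad\text{where }\NN_{k/E}(\p)=(\alpha),\quad\alpha\equiv1\pmod m\,.
$$
\end{example}

\begin{lemma}\label{lem:spin}
Let $A$ be of spin type.
\begin{enumerate}[i)]
\item The type identifies $\Xi$ with the lattice of $\boldsymbol m\in\Z^q$ whose entries all have the same parity. Write $\lambda_{\boldsymbol m}$ for the element of type $\boldsymbol m$. The torus $\ST(A)$ is a quotient of $(\R/2\pi\Z)^q$, on which $\lambda_{\boldsymbol m}$ becomes $e^{i\boldsymbol m\cdot\boldsymbol\theta}$ and the trace becomes $\nu\prod_i2\cos\theta_i$.
\item Let $\p\nmid N$ and $\PP:=\NN_{k/E}(\p)$. There is $u_\p\in E^\times$ with $u_\p\overline u_\p=1$ and $(u_\p)=\PP/\overline\PP$ such that $\sigma_i(u_\p)=\lambda_{2\boldsymbol e_i}(\p)$ for all $i$.
\item We have $\mu(I)\ll|I|^{1-\eps}$ for every interval $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
A character of type $0$ has finite order, and $\Xi$ is torsion-free. The type map is therefore injective, and its image is the lattice generated by $\{\pm1\}^q$. This gives i).

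For ii), put $\eta_{\sigma_i}:=\lambda_{2\boldsymbol e_i}$ and $\eta_{\overline\sigma_i}:=\lambda_{-2\boldsymbol e_i}$, so that $\eta_\sigma((\beta))=\sigma(\alpha/\overline\alpha)$ for $\beta$ and $\alpha$ as in the definition of the type. Each $\eta_\sigma$ is a quotient of two of the $\lambda_j\NN^{1/2}$. Hence $\gamma\circ\eta_\sigma\in\Xi$ for $\gamma\in\Aut(\C)$, and comparing types gives $\gamma\circ\eta_\sigma=\eta_{\gamma\sigma}$. The numbers $\eta_\sigma(\p)$ are thus the images $\sigma(u_\p)$ of a single element of $E$. Writing $\p^h=(\beta)$ with $\beta\equiv1$, we find $u_\p^h=\alpha/\overline\alpha$ with $(\alpha)=\PP^h$. This determines $(u_\p)$.

For iii), note that $4\cos\theta_1\cos\theta_2=2\cos(\theta_1+\theta_2)+2\cos(\theta_1-\theta_2)$ is a sum of two independent variables whose densities lie in $L^p$ for all $p<2$. By Young's inequality its density lies in $L^p$ for all $p<\infty$. By H\"older's inequality it falls in an interval of length $y$ with probability $O(y^{1-\eps})$. Now condition on $\theta_3,\dots,\theta_q$ and use the integrability of $|\cos\theta|^{\eps-1}$.
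\end{proof}

\subsection{Twisted $L$-functions}

Let $K$ be a number field and $v$ an archimedean place of $K$. Let $\mathcal L_v$ be the nonnegative Laplacian on $K_v^\times$ in the coordinates $\log|z|$ and, if $v$ is complex, $\arg z$. Write $\Lambda_v(\omega)$ for its eigenvalue on a unitary character $\omega$ of $K_\infty^\times$, and put $C(\omega):=\prod_v(2+\Lambda_v(\omega))$. For a Hecke character $\psi$ of conductor $\ff$, put $C(\psi):=\NN(\ff)C(\psi_\infty)$.

As in \cite[\S2.2]{BFK}, let $y_\p$ be the normalized Frobenius class in $\ST(A)$. For an irreducible character $\chi$ of $\ST(A)$, let $d_\chi$ be its degree and $w_\chi$ its motivic weight.

\begin{conjecture}[Generalized Riemann hypothesis]\label{conj:GRH}
\leavevmode
\begin{enumerate}[i)]
\item For every irreducible character $\chi$ of $\ST(A)$, the completed $L$-function of $\chi$ is entire of order $1$, apart from simple poles at $0$ and $1$ when $\chi$ is trivial. It satisfies the expected functional equation, and its zeros have real part $1/2$.
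\item The same holds for $L(\chi\otimes\psi,s)$ for every Hecke character $\psi$ of $k$. Poles occur only if $\chi\otimes\psi=\NN^{ir}$ for some $r\in\R$, in which case the function is a shift of $\zeta_k$.
\item The Hecke $L$-functions of $F$ satisfy the Riemann hypothesis.
\end{enumerate}
\end{conjecture}

Part i) is \cite[Conj.~2.4]{BFK}. If $A$ is of spin type, all these functions are Hecke $L$-functions, so only the location of the zeros is conjectural. The Mumford--Tate conjecture is known in that case.

We use two standard consequences. The first is Murty's estimate (see \cite[Prop.~2.5]{BFK} and \cite[Thm.~5.15]{IK04}). The logarithm of the analytic conductor of $\chi\otimes\psi$ is $O(d_\chi\log(NC(\psi)(1+w_\chi)))$, and so for $x\geq4$
\begin{equation}\label{eq:murty}
\sum_{x/2<\NN(\p)\le x}\chi(y_\p)\psi(\p)=\delta\int_{x/2}^x\frac{u^{ir}}{\log u}\,du+O\big(d_\chi\sqrt x\,\log(NC(\psi)(x+w_\chi))\big)\,.
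\end{equation}
Here $\delta=1$ if $\chi\otimes\psi=\NN^{ir}$, and $\delta=0$ otherwise. The main term is $O(x/(1+|r|))$.

The second comes from the Lindel\"of bound \cite[\S5.7]{IK04} by Mellin inversion. Fix $V\in C_c^\infty(\R_{>0})$ and $j\geq1$. For a Hecke character $\psi$ of $F$ with conductor dividing $\fq$, and for $y>0$,
\begin{equation}\label{eq:lindelof}
\sum_{(\fb,\fq)=1}\psi(\fb)V(\NN(\fb)/y)\ll y^{1/2}(C(\psi)\NN(\fq))^\eps+\delta\,y\,(1+|r|)^{-j}\,,
\end{equation}
where now $\delta=1$ if $\psi=\NN^{ir}$, and $\delta=0$ otherwise.

\section{Effective Sato--Tate conjecture}\label{sec:effective}

In \S\ref{sec:idelic} we bound the expansion in Hecke characters of a function with a single modulus. In \S\ref{sec:farey} we set up the Farey dissection and estimate an exponential sum over $F$. The central step is Proposition~\ref{prop:expansion} in \S\ref{sec:expansion}, which expands an arbitrary function of $\tr\alpha$. In \S\ref{sec:main} we apply it to the Mellin transform of the Frobenius traces and deduce the main theorem.

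Throughout this section $x$ is large, and
$$
X:=x^{1/(2q)}\,,\qquad Y:=X^q=x^{1/2}\,.
$$

\subsection{Idelic background}\label{sec:idelic}

Let $K$ be $E$ or $F$. Fix a Haar measure on $\A_K^\times$ for which $\Oh_K^\times$ has volume~$1$. Let $d\psi$ be the measure on the group of Hecke characters dual to the quotient measure on $\A_K^\times/K^\times$. This group is a discrete union of lines $\{\psi_0|\cdot|^{ir}:r\in\R\}$, and on each of them $d\psi$ is the same constant multiple of $dr$. For a function $\Phi$ on $\A_K^\times$, put $\widehat\Phi(\psi):=\int\Phi\overline\psi$.

Given real numbers $\tau_v\ge1$ indexed by the archimedean places, put $P_\tau:=\prod_v(1+\tau_v^{-2}\mathcal L_v)$.

\begin{lemma}\label{lem:idelic}
Fix a compact set $\Omega\subseteq K_\infty^\times$. Let $\Phi$ be a smooth function on $\A_K^\times$ that is supported on a translate of $\Omega\times\Oh_K^\times$ and invariant under the elements of $\Oh_K^\times$ congruent to $1$ modulo an ideal $\fn$. Then $\widehat\Phi$ is supported on characters of conductor dividing $\fn$, and
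\begin{equation}\label{eq:inversion}
\sum_{\alpha\in K^\times}\Phi(\alpha y)=\int\widehat\Phi(\psi)\psi(y)\,d\psi\qquad\text{for }y\in\A_K^\times\,.
\end{equation}
If $\omega$ is a unitary character of $K_\infty^\times$, and $\NN(\fn)$, $C(\omega)$ and the $\tau_v$ are all at most $x^{O(1)}$, then
\begin{equation}\label{eq:l1}
\int|\widehat\Phi(\psi)|\,C(\psi)^\eps\,d\psi\ll x^{O(\eps)}\Big(\NN(\fn)\prod_v\tau_v^{[K_v:\R]}\Big)^{1/2}\|P_\tau(\overline\omega\Phi)\|_2\,.
\end{equation}
\end{lemma}

\begin{proof}
The assertion about the support is clear. Put $p(\psi):=\prod_v(1+\tau_v^{-2}\Lambda_v(\psi_\infty\overline\omega))$. The function $\omega P_\tau(\overline\omega\Phi)$ has transform $p\widehat\Phi$, and each $K^\times$-orbit meets its support in $O(1)$ points. Plancherel's theorem, applied to its sum over $K^\times$, gives
$$
\int|p(\psi)\widehat\Phi(\psi)|^2\,d\psi\ll\|P_\tau(\overline\omega\Phi)\|_2^2\,.
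$$

The characters of conductor dividing $\fn$ have at most $\NN(\fn)$ restrictions to $\Oh_K^\times$. Those with a given restriction form a coset of the group of characters of conductor $1$, and this group maps with finite kernel onto a closed subgroup of the dual of $K_\infty^\times$. Hence the characters of conductor dividing $\fn$ whose archimedean parameters lie in a given unit box have measure $O(\NN(\fn))$. Summing over boxes, we get
$$
\int_{\mathrm{cond}(\psi)\mid\fn}p(\psi)^{-3/2}\,d\psi\ll\NN(\fn)\prod_v\tau_v^{[K_v:\R]}\,.
$$
On these characters $C(\psi)\le x^{O(1)}p(\psi)$. So \eqref{eq:l1} follows from the Cauchy--Schwarz inequality, as $\eps\le1/4$. The same argument shows that $\widehat\Phi$ is always integrable, and \eqref{eq:inversion} is Fourier inversion on $\A_K^\times/K^\times$.
\end{proof}

\subsection{A Farey dissection}\label{sec:farey}

Let $\fD$ be the different of $F$. For a finitely supported function $f\colon\Oo_F\to\C$, put
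$$
\widehat f(\xi):=\sum_af(a)e(-\xi\cdot a)\qquad\text{for }\xi\in\R^q/\fD^{-1}\,.
$$
Normalize $d\xi$ so that this torus has volume $1$. The \emph{denominator} of $\rho\in F/\fD^{-1}$ is the ideal $\fq=\{a\in\Oo_F:a\rho\in\fD^{-1}\}$. At most $\NN(\fq)$ classes $\rho$ have denominator $\fq$. For each of them $e(\rho\cdot a)$ depends only on $a$ modulo $\fq$, so it makes sense for $a\in\Oh_F$.

\begin{lemma}\label{lem:dirichlet}
There is a constant $C_F$ with the following property. Every $\xi\in\R^q$ can be written as $\rho+\beta$, where $\rho\in F$ has denominator $\fq$ and $|\beta_i|\le\tau_i/X$, with
\begin{equation}\label{eq:level}
\tau_1,\dots,\tau_q\in\{1,2,4,\dots\}\,,\qquad\NN(\fq)\,\tau_1\cdots\tau_q\le C_FY^{1/2}\,.
\end{equation}
The number of pairs $(\fq,\tau)$ satisfying \eqref{eq:level} is $O(Y^{1/2})$.
\end{lemma}

\begin{proof}
By Minkowski's theorem there are a constant $C\ge1$ and a nonzero pair $(Q,R)\in\Oo_F^2$ with $|Q_i|\le CX^{1/2}$ and $|Q_i\xi_i-R_i|\le X^{-1/2}$ for all $i$. Since $X>1$, we have $Q\ne0$. Take $\rho=R/Q$, whose denominator contains $Q$, and let $\tau_i$ be the least power of $2$ that is at least $CX^{1/2}/|Q_i|$. For the last assertion, each $\tau$ allows $O(Y^{1/2}/\prod\tau_i)$ ideals $\fq$.
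\end{proof}

For $\varsigma\in\{0,1\}$, $\Re(s)>0$ and $z\in\C^\times$, write
$$
\langle z\rangle_\varsigma^s:=|z|^s(z/|z|)^\varsigma\,,\qquad\langle0\rangle^s_\varsigma:=0\,.
$$

\begin{lemma}\label{lem:expsum}
Assume part iii) of Conjecture~\ref{conj:GRH}. Fix $w\in C_c^\infty(\R)$, let $s=\eps+it$ with $X\le|t|\le x$, and put
\begin{equation}\label{eq:f}
f(a):=\big\langle\NN_{F/\Q}(a)/Y\big\rangle_\varsigma^s\prod_{i=1}^qw(a_i/X)\,.
\end{equation}
Then $\|f\|_2\ll x^{1/4}$ and $\|\widehat f\|_\infty\ll x^{3/8+O(\eps)}$.
\end{lemma}

\begin{proof}
The first bound holds because $f$ is bounded and supported on $O(Y)$ points. For the second, write $\xi=\rho+\beta$ as in Lemma~\ref{lem:dirichlet}.

By a smooth dyadic partition of unity, we restrict each $a_i$ to have a fixed sign and size $|a_i|\asymp X_i\ll X$. Since $\prod|a_i|\ge1$, only $O(\log(x)^q)$ pieces occur. We also write $(a)=\fd\fb$, where $\fb$ is prime to $\fq$ and every prime factor of $\fd$ divides $\fq$, and we fix $\fd$. The number of choices of $\fd$ is $\ll\sum_\fd(Y/\NN(\fd))^\eps\ll x^{O(\eps)}$.

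The resulting piece of $\widehat f(\xi)$ is
$$
\sum_{(\fb,\fq)=1}\ \sum_{a\in F^\times}\Phi(ay_\fb^{-1})\,.
$$
Here $y_\fb$ is an idele generating $\fb$ with component $1$ at every place not dividing $\fb$. The function $\Phi$ vanishes unless the finite part $y_{\mathrm f}$ of $y$ generates $\fd$, and in that case
$$
\Phi(y)=e(-\rho\cdot y_{\mathrm f})\prod_{i=1}^qw_i(y_i/X_i)\,e(-\beta_iy_i)\,|y_i|^{it}\,.
$$
The $w_i$ are supported in $1/2\le|y|\le2$ and have derivatives of each order $O(1)$.

Apply Lemma~\ref{lem:idelic} with $\fn=\fq$ and $\omega=\prod|y_i|^{it}$. Since $|\beta_i|X_i\ll\tau_i$, the function $P_\tau(\overline\omega\Phi)$ is bounded. So \eqref{eq:level} gives $\int|\widehat\Phi(\psi)|C(\psi)^\eps d\psi\ll Y^{1/4}x^{O(\eps)}$. Only ideals with $\NN(\fb)\asymp Y':=\prod X_i/\NN(\fd)\ll Y$ contribute. For a suitable fixed $V$, the piece therefore equals
$$
\int\widehat\Phi(\psi)\sum_{(\fb,\fq)=1}\overline\psi(\fb)V(\NN(\fb)/Y')\,d\psi\,.
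$$
The first term of \eqref{eq:lindelof} contributes $O(Y^{3/4}x^{O(\eps)})$, as required. The second contributes
$$
\ll Y\int_\R\big|\widehat\Phi(|\cdot|^{ir})\big|\,(1+|r|)^{-j}\,dr\,.
$$
By \eqref{eq:level}, some $\tau_i$ is $O(X^{1/2})$. Integration by parts in that variable gives $\widehat\Phi(|\cdot|^{ir})\ll(1+|t-r|/X^{1/2})^{-j}$. As $|t|\ge X$, this contribution is $O(1)$ for large $j$.
\end{proof}

\subsection{Expansion in Hecke characters}\label{sec:expansion}

We first record an archimedean estimate.

\begin{lemma}\label{lem:arch}
Fix $W\in C_c^\infty(E_\infty^\times)$. Uniformly over all unitary characters $\omega$ of $E_\infty^\times$,
$$
\int_{\R^q}\Big|\int_{E_\infty^\times}W(z)\,\omega(z)\,e(\beta\cdot\tr z)\,d^\times z\Big|\,d\beta\ll1\,.
$$
\end{lemma}

\begin{proof}
Write $W(z)=W(z)\prod_iW_0(z_i)$ with $W_0\in C_c^\infty(\C^\times)$, and expand the first factor in characters of $E_\infty^\times$. Its transform is integrable, so it suffices to treat $W_0$ in one complex variable.

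Locally $\omega(z)=\exp(i\Re(\zeta\log z))$ for some $\zeta\in\C$. The Hessian of $\Re(\zeta\log z)$ has determinant $-|\zeta|^2/|z|^4$. By stationary phase \cite[Ch.~VIII, \S\S2--3]{Ste93}, the inner integral is $O(1/(1+|\zeta|))$ uniformly in $\beta$. Once $|\beta|$ exceeds a large multiple of $1+|\zeta|$, two integrations by parts give the bound $O(\beta^{-2})$. Integrating these bounds over $\beta$ proves the lemma.
\end{proof}

The next proposition is unconditional.

\begin{proposition}\label{prop:expansion}
Fix a nonzero ideal $\fc\subseteq\Oo_E$ and $W\in C_c^\infty(E_\infty^\times)$. Let $\omega$ be a unitary character of $E_\infty^\times$ with $C(\omega)\le x^{O(1)}$, and let $f\colon\Oo_F\to\C$ have finite support. There is a continuous function $c$ on the Hecke characters of $E$, supported on conductors of norm $O(x^{1/2})$, with the following properties.
\begin{enumerate}[i)]
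\item For every prime $\PP$ of $E$ with $\NN(\PP)>x/2$,
$$
\sum_{(\alpha)=\fc\PP}W(\alpha/X)\,\omega(\alpha)\,f(\tr\alpha)=\int c(\psi)\overline\psi(\PP)\,d\psi\,.
$$
\item We have $\int|c(\psi)|\,C(\psi)^\eps\,d\psi\ll x^{1/8+O(\eps)}\|f\|_2$.
\item For every $\psi$ we have $|c(\psi)|\ll x^{-1/2+O(\eps)}\|\widehat f\|_\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix representatives $\rho$ for $F/\fD^{-1}$. Let $J=(\fq,\tau)$ run over the pairs satisfying \eqref{eq:level}. By Lemma~\ref{lem:dirichlet}, for each $J$ and each $\rho$ of denominator $\fq$ we can choose a measurable set $B_{\rho,\tau}\subseteq\prod_i[-\tau_i/X,\tau_i/X]$, in such a way that the sets $\rho+B_{\rho,\tau}$ partition a fundamental domain for $\fD^{-1}$. For $a\in\Oo_F/\fq$ and $y\in\R^q$, put
$$
f_J(a,y):=\sum_\rho e(\rho\cdot a)\int_{B_{\rho,\tau}}\widehat f(\rho+\beta)e(\beta\cdot y)\,d\beta\,,\qquad m_J:=\sum_\rho\int_{B_{\rho,\tau}}|\widehat f(\rho+\beta)|^2\,d\beta\,,
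$$
where the sums run over the $\rho$ of denominator $\fq$. Then $f(a)=\sum_Jf_J(a,a)$ for $a\in\Oo_F$, and $\sum_Jm_J=\|f\|_2^2$.

Let $\gamma$ be a finite idele generating $\fc$. For an idele $(z,v)$ with archimedean part $z$ and finite part $v$, define
$$
\Phi_J(z,v):=W(z/X)\,\omega(z)\,f_J(\tr v,\tr z)\qquad\text{if }v\in\gamma\Oh_E^\times\,,
$$
and $\Phi_J(z,v):=0$ otherwise. This function satisfies the hypotheses of Lemma~\ref{lem:idelic} with $\fn=\fq\Oo_E$, which has norm $O(x^{1/2})$. We take $c:=\sum_J\widehat\Phi_J$.

\emph{Proof of i).} Let $\varpi$ be a uniformizer at $\PP$, viewed as an idele. The finite part of $\alpha\varpi^{-1}$ lies in $\gamma\Oh_E^\times$ exactly when $(\alpha)=\fc\PP$. Since $\PP\nmid\fq\Oo_E$, its trace is then congruent to $\tr\alpha$ modulo $\fq$. Apply \eqref{eq:inversion} at $y=\varpi^{-1}$ and sum over $J$.

\emph{Proof of ii).} The function $P_\tau(\overline\omega\Phi_J)$ is a sum of $O(1)$ terms. Each is the product of a bounded function supported on $X\supp W$ with
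$$
\Big(\prod_i\Big(\frac X{\tau_i}\frac\partial{\partial y_i}\Big)^{j_i}f_J\Big)(\tr v,\tr z)\,,\qquad 0\le j_i\le2\,.
$$
The image under $\tr$ of the measure $d^\times z$ on $X\supp W$ is $\ll Y^{-1}dy$. The units have density $\gg x^{-\eps}$ in $\Oo_E/\fq\Oo_E$, and the additive map $v\mapsto\tr(\gamma v)$ from this ring to $\Oo_F/\fq$ has image of index at most $[\Oo_F:\tr\fc]$. So the image under $\tr$ of the Haar measure on $\gamma\Oh_E^\times$ is $\ll x^\eps$ times the uniform probability measure on $\Oo_F/\fq$.

By orthogonality in $a$, Plancherel's theorem in $y$, and the bound $|\beta_i|\le\tau_i/X$, we obtain
$$
\|P_\tau(\overline\omega\Phi_J)\|_2^2\ll x^\eps\,Y^{-1}m_J\,.
$$
Also $\NN(\fq\Oo_E)\prod_i\tau_i^2\ll Y$ by \eqref{eq:level}. Hence \eqref{eq:l1} gives
$$
\int|\widehat\Phi_J(\psi)|\,C(\psi)^\eps\,d\psi\ll x^{O(\eps)}m_J^{1/2}\,.
$$
There are $O(Y^{1/2})$ pairs $J$, so $\sum_Jm_J^{1/2}\ll Y^{1/4}\|f\|_2=x^{1/8}\|f\|_2$.

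\emph{Proof of iii).} Insert the definition of $f_J$ in $\widehat\Phi_J(\psi)$ and separate $z$ from $v$. For a fixed $\rho$ the sets $B_{\rho,\tau}$ are disjoint. After rescaling $z$ by $X$, Lemma~\ref{lem:arch} gives
$$
|c(\psi)|\ll Y^{-1}\|\widehat f\|_\infty\sum_\rho|G(\rho)|\,,\qquad G(\rho):=\int_{\Oh_E^\times}e(\rho\cdot\tr(\gamma v))\overline\psi(v)\,d^\times v\,,
$$
where $\rho$ runs over the classes whose denominator has norm at most $C_FY^{1/2}$.

Let $\rho$ have denominator $\fq$, and let $\fQ\mid\fq\Oo_E$ be the conductor of the additive character $v\mapsto e(\rho\cdot\tr(\gamma v))$ of $\Oh_E$. Then $\tr(\fc\fQ)\subseteq\fq$, that is, $\fc\fQ\fD_{E/F}\subseteq\fq\Oo_E$, where $\fD_{E/F}$ is the relative different. Hence $\NN(\fQ)\gg\NN(\fq)^2$.

Let $\ff$ be the conductor of $\psi$ and put $\ff_0:=\ff\cap\Oo_F$, so that $\NN(\ff)\le\NN(\ff_0)^2$. The normalized Gauss sum $G(\rho)$ vanishes unless $\ff\mid\fQ$, which forces $\ff_0\mid\fq$. In that case
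$$
|G(\rho)|\le\frac{\NN(\ff)^{1/2}}{\#(\Oo_E/\fQ)^\times}\ll x^\eps\,\frac{\NN(\ff_0)}{\NN(\fq)^2}\,.
$$
Therefore
$$
\sum_\rho|G(\rho)|\ll x^\eps\sum_{\ff_0\mid\fq,\ \NN(\fq)\le x}\frac{\NN(\ff_0)}{\NN(\fq)}\ll x^{2\eps}\,,
$$
which proves iii).
\end{proof}

\subsection{Main theorem}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $A$ be an abelian variety over $k$ isogenous to $A_0\times B$, where $A_0$ is of spin type and $B$ may be zero. Suppose that $H:=\ST(B)$ is connected of dimension $b$ and that $\ST(A)=\ST(A_0)\times H$. Assume the Mumford--Tate conjecture and Conjecture~\ref{conj:GRH} for $A$. Then for all intervals $I\subseteq[-2g,2g]$ and all $x\ge2$,
$$
\pi_I(x)=\mu(I)\Li(x)+O\big(x^{1-\frac1{4b+8}+\eps}\log(2N)\big)\,.
$$
The implied constant depends only on $k$, $\eps$ and $\ST(A)\subseteq\mathrm{USp}(2g)$. If $B=0$, it depends only on $k$, $\eps$ and $g$.
\end{theorem}

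Let $T_0$ and $T_B$ be the trace functions of $\ST(A_0)$ and $H$. For a class function $h$ on $\ST(A)$, put
$$
\mathcal E(h):=\sum_{x/2<\NN(\p)\le x}h(y_\p)-\big(\Li(x)-\Li(x/2)\big)\int_{\ST(A)}h\,.
$$

\begin{proposition}\label{prop:mellin}
Assume the hypotheses of Theorem~\ref{thm:main}. Let $\chi$ be an irreducible character of $H$ with $w_\chi\le x$, and let $s=\eps+it$ with $|t|\le x$. Then for $\varsigma\in\{0,1\}$,
$$
\mathcal E\big(\langle T_0\rangle_\varsigma^s\,\chi\big)\ll d_\chi\,x^{7/8+O(\eps)}\log(2N)\,.
$$
\end{proposition}

\begin{proof}
We omit the subscript $\varsigma$. By Lemma~\ref{lem:spin}, we have $\langle T_0\rangle^s=\nu^s\prod_ih(\theta_i)$ with $h(\theta):=\langle2\cos\theta\rangle^s$.

\emph{The case $|t|\le X$.} Split $h$ smoothly into pieces $h_j$, for $j\ge0$, supported where $|\cos\theta|\asymp2^{-j}$. With $M_j:=2^j(2+|t|)$, we have $\|h_j\|_2+M_j^{-1}\|h_j'\|_2\ll2^{-j(1/2+\eps)}$. The Cauchy--Schwarz inequality gives
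$$
\sum_{m\in\Z}|\widehat h(m)|\log(3+|m|)\ll\sum_{j\ge0}2^{-j(1/2+\eps)}M_j^{1/2}\log M_j\ll X^{1/2}\log x\,.
$$
Only integers $m\equiv\varsigma\pmod2$ occur. Thus $\langle T_0\rangle^s\chi$ is an absolutely convergent combination of the irreducible characters $\lambda_{\boldsymbol m}\chi$ of $\ST(A)$, whose weights are $O(|\boldsymbol m|+w_\chi)$. Applying \eqref{eq:murty} to each of them, with $\psi$ trivial, gives the bound $d_\chi X^{q/2}x^{1/2+\eps}\log(2N)=d_\chi x^{3/4+\eps}\log(2N)$.

\emph{The case $|t|>X$.} The mean of $h$ is $0$ if $\varsigma=1$, and is $\Gamma(1+s)/\Gamma(1+s/2)^2\ll|t|^{-1/2}$ if $\varsigma=0$. The integral in $\mathcal E$ therefore contributes $O(x^{3/4})$. Primes of residue degree greater than one over $\Q$ contribute $O(d_\chi\sqrt x)$. It remains to bound the sum over the primes $\p$ of degree one. For these, $\PP=\NN_{k/E}(\p)$ is a prime of the same norm.

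Put $\lambda:=\lambda_{(1,\dots,1)}$ and $\eta:=\lambda_{2\boldsymbol e_1}$. By Lemma~\ref{lem:spin},
\begin{equation}\label{eq:T0}
T_0(y_\p)=\nu\,\overline\lambda(\p)\prod_i(1+\sigma_i(u_\p))\,.
\end{equation}
Let $U(\PP)$ be the set of $u\in E^\times$ with $u\overline u=1$ and $(u)=\PP/\overline\PP$. By Kronecker's theorem, it consists of the products of $u_\p$ with the $n_E$ roots of unity of $E$. Within $U(\PP)$, the indicator function of $u=u_\p$ is therefore
\begin{equation}\label{eq:detect}
\frac1{n_E}\sum_{j=0}^{n_E-1}\overline\eta(\p)^j\,u_1^j\,.
\end{equation}

The fractional ideals of $E$ fixed by conjugation, taken modulo those generated by elements of $F^\times$, form a finite group. Let $\mathcal C$ be a set of integral representatives. By Hilbert's Theorem~90, the map $\alpha\mapsto\alpha/\overline\alpha$ is a bijection
$$
\bigsqcup_{\fc\in\mathcal C}\{\alpha\in E^\times:(\alpha)=\fc\PP\}/\Oo_F^\times\longrightarrow U(\PP)\,.
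$$
By the unit theorem we can fix $W_1\in C_c^\infty(E_\infty^\times)$ whose translates under $\Oo_F^\times$ sum to $1$ on the set where $1/2\le\prod|z_i|^2\le\max_{\mathcal C}\NN(\fc)$. The weight $W_1(\alpha/X)$ then replaces the quotient by $\Oo_F^\times$. For $u=\alpha/\overline\alpha$ we have
$$
\prod_i(1+u_i)=\frac{\NN_{F/\Q}(\tr\alpha)/Y}{\prod_i(\overline\alpha_i/X)}\,.
$$
Combining this with \eqref{eq:T0} and \eqref{eq:detect}, we obtain
\begin{equation}\label{eq:identity}
\langle T_0(y_\p)\rangle^s=\frac{\nu^sY^{it}}{n_E}\sum_{j=0}^{n_E-1}\sum_{\fc\in\mathcal C}\overline{\lambda^\varsigma\eta^j}(\p)\sum_{(\alpha)=\fc\PP}W(\alpha/X)\,\omega_j(\alpha)\,f(\tr\alpha)\,.
\end{equation}
Here $f$ is given by \eqref{eq:f}, with $w=1$ on a sufficiently large fixed interval, and
$$
W(z):=W_1(z)\prod_i|z_i|^{-\eps}\,,\qquad\omega_j(z):=(z_1/\overline z_1)^j\prod_i|z_i|^{-it}(z_i/|z_i|)^\varsigma\,.
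$$

Fix $j$ and $\fc$, and apply Proposition~\ref{prop:expansion} to the inner sum of \eqref{eq:identity}. By Lemma~\ref{lem:expsum},
\begin{equation}\label{eq:cbounds}
\int|c(\psi)|\,C(\psi)^\eps\,d\psi\ll x^{3/8+O(\eps)}\,,\qquad\sup_\psi|c(\psi)|\ll x^{-1/8+O(\eps)}\,.
\end{equation}
We must bound
$$
\int c(\psi)\sum_{x/2<\NN(\p)\le x}\chi(y_\p)\psi'(\p)\,d\psi\,,\qquad\psi':=\overline{\lambda^\varsigma\eta^j\cdot(\psi\circ\NN_{k/E})}\,.
$$
The primes of higher degree can be restored to the inner sum with an error $O(d_\chi\sqrt x)$. Now apply \eqref{eq:murty}, noting that $\log C(\psi')\ll\log(2NC(\psi))$. By the first bound in \eqref{eq:cbounds}, all the error terms together contribute $O(d_\chi x^{7/8+O(\eps)}\log(2N))$.

A main term occurs only if $\chi\otimes\psi'=\NN^{ir}$. By class field theory, at most $[k:E]$ Hecke characters of $E$ are trivial on norms from $k$. The characters $\psi$ with a main term thus fill at most $[k:E]$ lines, each parametrized by $r$. One line contributes $\ll x\int|c|\,(1+|r|)^{-1}dr$. We use the second bound in \eqref{eq:cbounds} for $|r|\le x$ and the first for $|r|>x$. This gives $O(x^{7/8+O(\eps)})$.
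\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\Delta:=x^{-1/(4b+8)}$ and let $\delta_I$ be the indicator function of $I$. Choose a smooth function $D$ with $0\le D\le\delta_I$ and $D^{(j)}\ll\Delta^{-j}$, which agrees with $\delta_I$ outside a set $I'$ consisting of two intervals of length $\Delta$. Choose a smooth even function $0\le D_0\le1$ that equals $1$ for $2\Delta\le|y|\le2g$, is supported in $\Delta\le|y|\le4g$, and satisfies $(y\,d/dy)^jD_0\ll1$. Put
$$
h:=D_0(T_0)\,D(T_0+T_B)\le\delta_I(T_0+T_B)\,.
$$
Since $T_0$ and $T_B$ are independent, part iii) of Lemma~\ref{lem:spin} gives
\begin{equation}\label{eq:mass}
\int_{\ST(A)}h=\mu(I)+O(\Delta^{1-\eps})\,.
\end{equation}

On $\R\times H$ consider the smooth class functions
$$
\Psi_\pm(v,y):=e^{-\eps v}D_0(e^v)\,D(S_\pm(v,y))\,,\qquad S_\pm(v,y):=\pm e^v+T_B(y)\,,
$$
and write $\Psi_\pm(v,y)=\sum_\chi\int c_\pm(t,\chi)e^{itv}\chi(y)\,dt$. Then
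\begin{equation}\label{eq:hexp}
h=\frac12\sum_\pm\sum_\chi\int c_\pm(t,\chi)\big(\langle T_0\rangle_0^{\eps+it}\pm\langle T_0\rangle_1^{\eps+it}\big)\chi\,dt\,.
\end{equation}
Let $\Lambda:=1+t^2+\Lambda_\chi$, where $\Lambda_\chi$ is the eigenvalue on $\chi$ of a fixed bi-invariant Laplacian on $H$. We claim that for every integer $j\ge1$,
\begin{equation}\label{eq:sobolev}
\sum_\chi\int|c_\pm(t,\chi)|^2\Lambda^j\,dt\ll x^{O(\eps)}\Delta^{1-2j}\,.
\end{equation}

The left side is bounded by a constant times the sum of the squared $L^2$ norms of the invariant derivatives of $\Psi_\pm$ of order at most $j$. The variable $v$ is confined to $[\log\Delta,\log4g]$. Terms in which $D$ is differentiated fewer than $j$ times are $O(x^\eps\Delta^{1-j})$, which suffices. The remaining terms are $O(x^\eps\Delta^{-j}|\nabla S_\pm|)$ and are supported where $S_\pm\in I'$.

To treat them, choose a basis of the Lie algebra of $H$ whose elements generate circles, and adjoin $\partial/\partial v$. Along an integral curve of one of these vector fields $\partial$, the function $S_\pm$ is either monotonic or a trigonometric polynomial of bounded degree. It thus has $O(1)$ intervals of monotonicity, and so $\int_{S_\pm\in I'}|\partial S_\pm|\ll\Delta\log x$ over our range of $v$. Since $\nabla S_\pm$ is bounded there, \eqref{eq:sobolev} follows.

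For $M=1,2,4,\dots$, let $\Sigma(M)$ be the part of $\sum_\chi\int|c_\pm(t,\chi)|d_\chi\,dt$ with $M\le\Lambda^{1/2}<2M$. By Weyl's law, $\sum_\chi\int_{\Lambda<4M^2}d_\chi^2\,dt\ll M^{b+1}$. The Cauchy--Schwarz inequality and \eqref{eq:sobolev} give
$$
\Sigma(M)\ll x^{O(\eps)}\Delta^{-b/2}(M\Delta)^{(b+1)/2-j}\,.
$$
For $M>1/\Delta$ we take $j$ large. For $M\le1/\Delta$ and $b\ge1$ we take $j=1$. For $M\le1/\Delta$ and $b=0$, one integration by parts gives $c_\pm\ll x^{O(\eps)}/(1+|t|)$, and so $\Sigma(M)\ll x^{O(\eps)}$. In all cases
$$
\sum_M\Sigma(M)\ll x^{O(\eps)}\Delta^{-b/2}\,,\qquad\sum_{M>\sqrt x}\Sigma(M)\ll x^{-1}\,.
$$

Apply $\mathcal E$ to \eqref{eq:hexp}. For $M>\sqrt x$ use the trivial bound $O(d_\chi x)$. For $M\le\sqrt x$ we have $|t|\ll\sqrt x$, and also $w_\chi\ll\sqrt x$, because the motivic weight grows at most linearly with the highest weight (cf.\ \cite[Prop.~3.2]{BFK}). So Proposition~\ref{prop:mellin} applies, and
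$$
\mathcal E(h)\ll\Delta^{-b/2}x^{7/8+O(\eps)}\log(2N)=\Delta\,x^{1+O(\eps)}\log(2N)\,.
$$
Together with \eqref{eq:mass}, this shows that
$$
\mathcal E(\delta_I(T_0+T_B))\ge-O\big(\Delta\,x^{1+O(\eps)}\log(2N)\big)\,.
$$
The complement of $I$ consists of at most two intervals, and $\mathcal E(1)\ll\sqrt x\log(Nx)$ by \eqref{eq:murty}. The matching upper bound follows. Summing over $x,x/2,x/4,\dots$ and rescaling $\eps$ proves the estimate. If $B=0$, then $\ST(A)$ is determined by $q$ and $g$, and $k$ has finitely many subfields $E$. This gives the last assertion.
\end{proof}

\begin{remark}\label{rem:barrier}
The estimates \eqref{eq:murty} with $\psi$ trivial are not enough to prove Theorem~\ref{thm:intro1} for $q>8$. Let $0\le V\le1/2$ be a nonzero smooth function on $\ST(A_0)$ supported where $T_0>0$. Consider the probability measure with density proportional to $1+V\cos(M\log T_0)$, where $M=x^{1/q}$. The Hessian of $\log T_0$ is diagonal with entries $-\sec^2\theta_i$. By stationary phase, all nontrivial Fourier coefficients of this measure are $O(M^{-q/2})=O(x^{-1/2})$. Yet its trace distribution differs from $\mu$ by $\gg x^{-1/q}$ on a suitable interval of length $\asymp1/M$.
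\end{remark}

\section{Applications and limits}\label{sec:applications}

In \S\ref{sec:linnik} we bound the least prime with normalized trace in an interval. In \S\ref{sec:lower} we study how far the exponent $7/8$ can be lowered.

\subsection{The least prime with trace in an interval}\label{sec:linnik}

\begin{corollary}\label{cor:linnik}
Under the hypotheses of Theorem~\ref{thm:main}, every interval $I$ with $\mu(I)>0$ contains $\overline a_\p$ for some $\p\nmid N$ with
$$
\NN(\p)\ll\big(\log(2N)/\mu(I)\big)^{4b+8+\eps}\,.
$$
\end{corollary}

\begin{proof}
Once $x$ is a large multiple of this bound, the main term of Theorem~\ref{thm:main} exceeds the error term, taken with a smaller $\eps$.
\end{proof}

For a variety of spin type, the exponent of $1/\mu(I)$ is $8+\eps$, against $2q$ in \cite[Cor.~1.2]{BFK}. The power of $\log N$ is larger than the one obtained there.

\subsection{Conditional failure of the square-root error term}\label{sec:lower}

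Fix $E$, $m$, $k$ and $A$ as in Example~\ref{ex:ray}. Then $|a_\p|=2^q\NN((a))$, where $a:=\tr(\alpha)/2$ is congruent to $1$ modulo $\fn:=(m/2)\tr(\Oo_E)$. Counting primes with a given trace thus amounts to counting prime elements $\alpha$ on the lines $\tr\alpha=2a$.

Let $\chi_E$ be the quadratic character of $E/F$, and let $\fl\nmid m$ be a prime of $F$. The proportion of points on the line $\tr\alpha=2a$ that are prime to $\fl$ is $1-(1+\chi_E(\fl))/\NN(\fl)$ if $\fl\nmid a$, and $1-1/\NN(\fl)$ if $\fl\mid a$. The Hardy--Littlewood singular series of the line is therefore proportional to $\prod_{\fl\mid a}(1+h(\fl))$, where
$$
h(\fl):=\frac{\chi_E(\fl)}{\NN(\fl)-1-\chi_E(\fl)}\,.
$$
Let $\mathfrak S(n)$ be the sum of these products over the ideals $(a)\subseteq\Oo_F$ of norm $n$ with $a\equiv1\pmod\fn$. Let $\phi$ be the density of $\prod_i|\cos\theta_i|$, extended by zero outside $(0,1)$. For $n\geq1$ and a constant $C_A>0$, put
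$$
R(x,n):=\sum_{\substack{\NN(\p)\le x,\ \deg\p=1\\ |a_\p|=2^qn}}\log\NN(\p)-C_A\,\mathfrak S(n)\int_0^x\phi\Big(\frac n{\sqrt u}\Big)\frac{du}{\sqrt u}\,.
$$
The following is the analogue for $A$ of the Lang--Trotter conjecture \cite{LT76}, with the main term in the form of Baier and Jones \cite{BJ09} and with a power saving on average.

\begin{hypothesis}\label{hyp:LT}
There are $C_A>0$ and $\kappa\in[1/4,1/2)$ such that
$$
\sum_{n\le Z}|R(x,n)|\ll Zx^\kappa\qquad\text{for }1\le Z\le x^{1-2\kappa}\,.
$$
\end{hypothesis}

Square-root cancellation would allow every $\kappa>1/4$.

\begin{theorem}\label{thm:lower}
Let $q\ge5$. Assume Hypothesis~\ref{hyp:LT} and part iii) of Conjecture~\ref{conj:GRH}. If $\pi_I(x)=\mu(I)\Li(x)+O(x^\theta)$ uniformly in $I$, then
$$
\theta\ge\frac12+\Big(\frac12-\kappa\Big)\frac{q-4}{q+4}\,.
$$
\end{theorem}

The reason is that $\mathfrak S(n)$ fluctuates like the coefficients of an $L$-function of degree $q$. Put $\mathcal D(s):=\sum_n\mathfrak S(n)n^{-s}$.

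\begin{lemma}\label{lem:omega}
The series $\mathcal D(s)$ continues meromorphically to $\Re(s)>0$. Under part iii) of Conjecture~\ref{conj:GRH}, for fixed $0<\sigma<1/2$, the function $\mathcal D(\sigma+it)$ is not $o(t^{q(1/2-\sigma)})$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Let $\psi$ run over the characters of the ray class group of $F$ modulo $\fn$, with no sign conditions, and identify each with its primitive character. Then $\mathcal D(s)$ is the average over $\psi$ of $L(\psi,s)H_\psi(s)$, where
$$
H_\psi(s):=\prod_{\fl\mid m}\Big(1-\frac{\psi(\fl)}{\NN(\fl)^s}\Big)\prod_{\fl\nmid m}\Big(1+\frac{h(\fl)\psi(\fl)}{\NN(\fl)^s}\Big)=\sum_{d\geq1}h_\psi(d)d^{-s}\,.
$$
Since $|h(\fl)|\le1/(\NN(\fl)-2)\le1/3$, both $H_\psi$ and $1/H_\psi$ are absolutely convergent Dirichlet series for $\Re(s)>0$. This gives the continuation.

All the $\psi$ are trivial at the real places. Their functional equations thus have the form
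$$
L(\psi,s)=\gamma(s)\,W_\psi\,C_\psi^{1/2-s}L(\overline\psi,1-s)\,,
$$
with $|W_\psi|=1$, positive integers $C_\psi$, and a common factor satisfying $|\gamma(\sigma+it)|\asymp t^{q(1/2-\sigma)}$. Suppose that the lemma is false. Then the sum over $\psi$ of
$$
G_\psi(t):=W_\psi\,C_\psi^{1/2-s}L(\overline\psi,1-s)H_\psi(s)\,,\qquad s=\sigma+it\,,
$$
tends to zero as $t\to\infty$.

Write $L(\psi,s)=\sum a_\psi(n)n^{-s}$. We have $1-\sigma>1/2$. By the Lindel\"of bound and the mean value theorem for Dirichlet polynomials, $L(\overline\psi,1-s)$ is the limit in mean square of the partial sums of its Dirichlet series. So for $r\in\Q_{>0}$ the mean value of $G_\psi(t)r^{-it}$ exists and equals
$$
b_\psi(r):=W_\psi\,C_\psi^{1/2-\sigma}\sum_{n/d=rC_\psi}\overline{a_\psi(n)}\,n^{\sigma-1}h_\psi(d)\,d^{-\sigma}\,.
$$
Our supposition gives $\sum_\psi b_\psi(r)=0$ for all $r$.

For the trivial character there is an $r$ with $b_1(r)\ne0$. Otherwise, multiplying by the absolutely convergent series $1/H_1$, we would find that $\zeta_F(1-s)$ has mean value $0$, whereas its mean value is $1$. Fix such an $r$. The sum defining $b_\psi$ factors over the rational primes. Comparing the factors at a large prime $\ell$, we get
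$$
b_\psi(\ell r)=\ell^{\sigma-1}\,b_\psi(r)\big(\overline{a_\psi(\ell)}+O(1/\ell)\big)\,.
$$
Hence $\sum_\psi b_\psi(r)\overline{a_\psi(\ell)}=O(1/\ell)$. The average of $a_\psi(\ell)$ over the primes $\ell$ is $1$ for trivial $\psi$ and $0$ otherwise. It follows that $b_1(r)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that $\theta$ is smaller than the stated bound. We may assume that $\theta>1/2$. Then
$$
\sigma_0:=\frac{\theta-1/2}{\theta-\kappa}<\frac12-\frac2q\,,\qquad\theta-\kappa<1-2\kappa\le\frac12\,.
$$
Let $Z$ be large and define $x$ by $Z=x^{\theta-\kappa}$. Fix a nonzero smooth function $w\ge0$ supported in $[1,2]$, and for real $n\asymp Z$ put
$$
J(n):=\int w(u/x)\,\phi(n/\sqrt u)\,\frac{du}{\sqrt u}\,.
$$
Conditioning on $\theta_2,\dots,\theta_q$ shows that $\phi(y)\gg1$ for $0<y\le1/2$. Hence $J(n)\gg\sqrt x$. After the substitution $u=n^2u'$, derivatives in $n$ no longer fall on $\phi$. So part iii) of Lemma~\ref{lem:spin} gives $(n\,d/dn)^jJ\ll x^{1/2+\eps}$ for $j\le2$.

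Let $V$ be smooth and supported in $[1/2,2]$, and let $t\in\R$. Put $K(n):=V(n/Z)n^{-it}/J(n)$ and
$$
S:=\sum_{\deg\p=1}\log\NN(\p)\;w(\NN(\p)/x)\,K(|a_\p|/2^q)\,.
$$
We evaluate $S$ in two ways. Grouping the primes by $|a_\p|$ and using Hypothesis~\ref{hyp:LT}, we obtain
$$
S=C_A\sum_n\mathfrak S(n)V(n/Z)n^{-it}+O(Zx^{\kappa-1/2})\,.
$$

For the second evaluation, restore the primes of higher degree, which changes $S$ by $O(x^\eps)$. The summand is the value at $(u,y)=(\NN(\p),|\overline a_\p|/2^q)$ of $\log(u)\,w(u/x)K(y\sqrt u)$. The derivative $\partial_u\partial_y$ of this function has $L^1$ norm $O((1+|t|)^2x^{-1/2+O(\eps)})$. Partial summation in both variables, with the assumed bound for $\pi_I$, gives
\begin{align*}
S&=\iint w(u/x)K(y\sqrt u)\,\phi(y)\,dy\,du+O\big((1+|t|)^2x^{\theta-1/2+O(\eps)}\big)\\
&=\int V(n/Z)n^{-it}\,dn+O\big((1+|t|)^2x^{\theta-1/2+O(\eps)}\big)\,.
\end{align*}
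Since $Zx^{\kappa-1/2}=x^{\theta-1/2}=Z^{\sigma_0}$, we conclude that
$$
C_A\sum_n\mathfrak S(n)V(n/Z)n^{-it}=\int V(n/Z)n^{-it}\,dn+O\big((1+|t|)^2Z^{\sigma_0+O(\eps)}\big)\,.
$$
This is uniform for $V$ bounded in $C^2$, and it holds trivially for bounded $Z\geq1$.

Take $V(y)=V_0(y)y^{-\sigma}$, where $V_0$ generates a dyadic partition of unity, and sum over $Z=1,2,4,\dots$ with the weights $Z^{-\sigma}$. It follows that $C_A\mathcal D(s)-1/(s-1)$ is holomorphic for $\Re(s)>\sigma_0$, and that it is $O((1+|t|)^2)$ on each vertical line there. For $\sigma_0<\sigma<1/2-2/q$ we have $q(1/2-\sigma)>2$, which contradicts Lemma~\ref{lem:omega}.
\end{proof}

\begin{remark}
Unconditionally we have only a logarithmic obstruction. Since $a_\p\in\Z$, the interval $I=(0,x^{-1/2})$ has $\pi_I(x)=0$, while $\mu(I)\gg x^{-1/2}\log(x)^{q-1}$. The supremum over $I$ of the error is therefore $\gg\sqrt x\,\log(x)^{q-2}$ for every variety of spin type.
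\end{remark}

\end{document}
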